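\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\DeclareMathOperator{\ov}{ov}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The uniqueness threshold beyond square summability]{The uniqueness threshold for potentials of non-square-summable variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$g$-measure, chains of infinite order, coupling, phase transition, $\chi^2$-variation}
\subjclass[2020]{Primary 37A50; Secondary 37A25, 60G10}

\begin{document}

\begin{abstract}
A normalized potential with summable $\chi^2$-variations has at most one $g$-measure. We determine exactly how fast the sum may diverge. On a countable alphabet, the $g$-measure is unique if the sum of the first $n$ variations is below $(8-\eps)\log n$ for infinitely many $n$, and there is a potential with two $g$-measures for which this sum is asymptotic to $8\log n$. We then show that the classical uniform variations on a finite alphabet obey a different law. For lacunary variations, uniqueness persists until the sum of their squares reaches $12\log n$. The proof of this second result replaces coupling by a bound on the sensitivity of Markov chains that carry little information.
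\end{abstract}

\maketitle

\section{Introduction}

Fix a countable alphabet $A$, and call a sequence of letters $x=(x_0,x_{-1},\dots)$ a \emph{past}. A normalized potential $\phi$ assigns to each past a probability $g(b\mid x)=e^{\phi(bx)}$ for the next letter $b$. The stationary processes that follow this rule are the \emph{$g$-measures}. Their number depends on how strongly the remote past acts on the present. We measure this action in two ways, by the $\chi^2$-variation and by the uniform variation,
\[
\chi^2_k=\sup_{x\sim_k y}\sum_{b\in A}\frac{(g(b\mid x)-g(b\mid y))^2}{g(b\mid y)},
\qquad
r_k=\sup_{x\sim_k y}\ \sup_{b\in A}|\phi(bx)-\phi(by)|,
\]
where $x\sim_k y$ means that the two pasts share their $k$ most recent letters. When $r_k$ is small, $\chi^2_k$ is at most about $r_k^2$.

The search for the weakest condition that gives uniqueness goes back to Doeblin and Fortet \cite{DF}, who treated summable variations. Harris \cite{Har} and Berbee \cite{Ber} allowed slowly divergent sums, and Bramson and Kalikow \cite{BK} showed that continuity alone is not enough. Johansson and \"Oberg \cite{JO} proved that $\sum r_k^2<\infty$ suffices, and \cite{JOP07} extended this to countable alphabets. Berger, Hoffman and Sidoravicius \cite{BHS} showed that $\sum r_k^{2+\eps}<\infty$ does not suffice. Inside the remaining gap, uniqueness was obtained for $r_k=o(k^{-1/2})$ in \cite{JOP12}, and for $\limsup\sqrt k\,r_k<2$ by Berger, Conache, Johansson and \"Oberg \cite{BCJO}. Both papers ask for a sharp constant. Gallesco and Takahashi \cite{GT} introduced the $\chi^2$-variation, which is well suited to infinite alphabets. They obtained polynomial mixing rates when $\chi^2_k=O(k^{-1-\delta})$ with $\delta>0$, and their exponents vanish as $\delta\to0$.

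In this paper we locate the point where loss of memory ends, in the setting of \cite{GT}. Theorem~\ref{th:unique} gives uniqueness when
\[
\liminf_{n\to\infty}\frac{1}{\log n}\sum_{k<n}\chi^2_k<8,
\]
and Theorem~\ref{th:sharp} gives a phase transition for which this ratio converges to $8$. Thus both the growth rate and the constant are exact. Corollary~\ref{co:finite} shows that the constant $2$ of \cite{BCJO} is not critical. It is then natural to expect that $8\log n$ is also the threshold for $\sum_{k<n}r_k^2$, whatever the shape of the sequence $(r_k)$. This is false. Theorem~\ref{th:list} is a second uniqueness criterion, for finite alphabets. Corollary~\ref{co:lacunary} uses it to exhibit a sequence whose critical multiple is exactly $8$ as a bound on $\chi^2_k$, but at least $12$ as a bound on $r_k^2$. We close with an application to Poisson autoregression at the critical decay rate.

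Theorem~\ref{th:unique} uses the block coupling of \cite{JOP12}, with blocks growing by a large fixed ratio as in \cite{BCJO}. Those papers bound the success probability by the square of a Hellinger integral. We use instead a change of measure in the spirit of Chernoff \cite{Che}, which halves the exponent. The example of Theorem~\ref{th:sharp} is a hierarchy of majority rules, an idea due to \cite{BK} and developed in \cite{BHS}. In our version each level keeps its own memory, and the level above corrects it through very rare letters whose cost in $\chi^2$-variation is negligible. Theorem~\ref{th:list} does not try to make two chains agree. It shows that the chain often passes through a state carrying little information, by an interpolation borrowed from the sphere-packing bound \cite{SGB}. It then shows that such a chain cannot detect a weak signal. For chains with few states this last principle is due to Hellman and Cover \cite{HC}; see also \cite{OC}.

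\section{Definitions}

Let $\X_-=A^{\{0,-1,\dots\}}$ be the space of pasts, with the product topology. If $w$ is a finite word and $x\in\X_-$, then $wx$ is the past obtained by writing $w$ after $x$, so that the letters of $w$ are the most recent ones. A \emph{normalized potential} is a measurable function $\phi:\X_-\to\R$ with $\sum_b e^{\phi(bx)}=1$ for every $x$. In particular $g(b\mid x)>0$ for all $b$ and $x$. The sequences $(\chi^2_k)_{k\ge0}$ and $(r_k)_{k\ge0}$ defined above are non-increasing.

Let $(\eta_t)_{t\in\Z}$ be the coordinates on $A^\Z$. We write $\mu^x$ for the law of the chain that has past $x$ at time $0$ and then draws each letter according to $g$. We write $P^x_n$ for the law of $(\eta_1,\dots,\eta_n)$ under $\mu^x$. A \emph{$g$-measure} is a shift-invariant probability measure under which the conditional law of $\eta_1$ given $(\eta_0,\eta_{-1},\dots)=x$ is $g(\cdot\mid x)$. Invariant events are measurable with respect to the past up to null sets, so almost every ergodic component of a $g$-measure is a $g$-measure.

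For probability measures $P,Q$ on a countable set, put
\[
\KL(P\|Q)=\sum P\log\frac PQ,\qquad D_{\chi^2}(P\|Q)=\sum\frac{(P-Q)^2}{Q},\qquad \ov(P,Q)=\sum\min(P,Q).
\]
The \emph{overlap} $\ov(P,Q)$ equals $1-\dtv(P,Q)$. A random variable with mean $1$ and values in $[e^{-r},e^r]$ has variance at most $(e^r-1)(1-e^{-r})$. Hence
\begin{equation}\label{eq:compare}
\chi^2_k\le 4\sinh^2(r_k/2).
\end{equation}

\section{Results}

The first two theorems together identify the threshold.

\begin{theo}\label{th:unique}
Let $\phi$ be a normalized potential on a countable alphabet, with $\chi_0^2<\infty$ and
\begin{equation}\label{eq:hyp}
\liminf_{n\to\infty}\frac1{\log n}\sum_{k<n}\chi^2_k<8.
\end{equation}
Then there is exactly one $g$-measure.
\end{theo}

\begin{theo}\label{th:sharp}
There is a normalized potential on a countable alphabet, with $\chi_0^2<\infty$,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k<n}\chi^2_k=8
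\qquad\text{and}\qquad
\chi^2_n=O\Big(\frac{(\log\log n)^2}{n}\Big),
\]
that has two $g$-measures with different one-letter marginals.
\end{theo}

\begin{remark}
For the potential of Theorem~\ref{th:sharp}, the relaxation rate
\[
L(n)=\sup_{x,y}\dtv(\mu^x[\eta_n\in\cdot\,],\mu^y[\eta_n\in\cdot\,])
\]
studied in \cite{GT} stays bounded away from zero, because every $g$-measure is a mixture of the measures $\mu^x$. So beyond the threshold there is no mixing rate of any kind in general.
\end{remark}

\begin{coro}\label{co:finite}
Let $A$ be finite and let $\phi$ be a continuous normalized potential. If
\[
\liminf_{n\to\infty}\frac{1}{\log n}\sum_{k<n}r_k^2<8,
\]
and in particular if $\limsup\sqrt n\,r_n<2\sqrt2$, then the $g$-measure is unique.
\end{coro}

We now show that uniform variations contain information that $\chi^2$-variations miss. If $r_n=0$ for some $n$, the chain is Markov and uniqueness is classical, so we leave this case aside.

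\begin{theo}\label{th:list}
Let $A$ be finite and let $\phi$ be a continuous normalized potential with $r_n>0$ for all $n$. If
\begin{equation}\label{eq:hyplist}
\liminf_{n\to\infty}\frac{\sum_{k<n}r_k^2+12\log n}{\log(1/r_n)}<24,
\end{equation}
then the $g$-measure is unique.
\end{theo}

Condition \eqref{eq:hyplist} is useful when the variations drop sharply at sparse scales, as they do in constructions of Bramson--Kalikow type. To compare it with \eqref{eq:hyp}, let $m_k=2^{k!}$ and
\[
v_n=\frac{\log m_{k+1}}{m_k}\qquad\text{for } m_{k-1}\le n<m_k .
\]
This sequence is normalized so that $\liminf_N\,(\log N)^{-1}\sum_{n<N}v_n=1$.

\begin{coro}\label{co:lacunary}
\leavevmode
\begin{enumerate}
\item[(i)] Consider normalized potentials on countable alphabets with $\chi^2_0<\infty$ and $\chi^2_n\le Cv_n$ for all large $n$. If $C<8$, each of them has a unique $g$-measure. If $C>8$, one of them has several.
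\item[(ii)] On a finite alphabet, every normalized potential with $r_n^2\le Cv_n$ for all large $n$ has a unique $g$-measure if $C<12$.
\end{enumerate}
\end{coro}

\begin{remark}
The example in Theorem~\ref{th:sharp} uses an infinite alphabet, and its variations are not a constant multiple of $1/n$. We do not determine the critical constant for the bound $r_n\le c/\sqrt n$ on a finite alphabet, asked for in \cite{JOP12,BCJO}; Corollary~\ref{co:finite} only shows that it is at least $2\sqrt2$. Nor do we know whether $12$ is optimal in Corollary~\ref{co:lacunary}(ii).
\end{remark}

\section{Technical lemmas}

Lemmas~\ref{le:mid}--\ref{le:compact} are used for Theorems~\ref{th:unique} and~\ref{th:sharp}. Lemmas~\ref{le:list} and~\ref{le:memory} are the two main ingredients of Theorem~\ref{th:list}.

\begin{lemma}\label{le:mid}
Let $p,q$ be positive probability vectors on $A$ such that $D_{\chi^2}(p\|q)\le v$ and $D_{\chi^2}(q\|p)\le v$. Then $m=(p+q)/2$ satisfies
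\[
\KL(m\|p)\le \frac v8,\qquad \sum m\log^2\frac mp\le\frac v4 .
\]
\end{lemma}

\begin{proof}
Put $z=(q-p)/(2p)>-1/2$, so that $m/p=1+z$ and $q/p=1+2z$. By Taylor's formula,
\[
(1+z)\log(1+z)-z=z^2\int_0^1\frac{1-u}{1+uz}\,du .
\]
The function $u\mapsto1/(1+uz)$ is convex on $[0,2]$, so it is at most $1-\frac u2+\frac{u}{2(1+2z)}$ there. The integral is therefore at most $\frac5{12}+\frac1{12(1+2z)}$. Multiply by $p$ and sum over $A$. Since $\sum pz=0$, we get
\[
\KL(m\|p)\le\tfrac5{48}D_{\chi^2}(q\|p)+\tfrac1{48}D_{\chi^2}(p\|q)\le \tfrac v8 .
\]
The second bound follows from $(1+z)\log^2(1+z)\le z^2$ and $\sum pz^2\le v/4$.
\end{proof}

\begin{lemma}\label{le:overlap}
Let $0\le i<j$ and $W=\sum_{k=i}^{j-1}\chi^2_k<\infty$. If $x\sim_i y$, then
\[
\ov(P^x_{j-i},P^y_{j-i})\ge\tfrac12\,e^{-W/8-\sqrt W}.
\]
\end{lemma}

\begin{proof}
We may assume $W>0$. Let $Q$ be the law on $A^{j-i}$ under which the letter following a word $w$ has distribution $\frac12(g(\cdot\mid wx)+g(\cdot\mid wy))$. Under $Q$, the variable $\log(Q/P^x_{j-i})$ is a sum of $j-i$ terms, one for each letter. By Lemma~\ref{le:mid}, their conditional means add up to at most $W/8$ and their conditional variances to at most $W/4$. Chebyshev's inequality for the martingale part gives
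\[
Q\big[\log(Q/P^x_{j-i})>W/8+\sqrt W\,\big]\le\tfrac14 .
\]
The same holds with $y$ in place of $x$. Hence, on a set of $Q$-probability at least $1/2$, both $P^x_{j-i}$ and $P^y_{j-i}$ are at least $e^{-W/8-\sqrt W}Q$.
\end{proof}

\begin{lemma}\label{le:compact}
Suppose that $\chi^2_0<\infty$ and $\chi^2_n\to0$. Then a $g$-measure exists. Moreover, let $g_j$ be kernels with $\sup_x\dtv(g_j(\cdot\mid x),g(\cdot\mid x))\to0$, and let $\mu_j$ be a $g_j$-measure. Then a subsequence of $(\mu_j)$ converges weakly to a $g$-measure.
\end{lemma}

\begin{proof}
Fix a past $x^*$. By the Cauchy--Schwarz inequality,
\[
g(B\mid x)\le g(B\mid x^*)+\big(\chi_0^2\,g(B\mid x^*)\big)^{1/2}\qquad (B\subset A),
\]
so the laws $g(\cdot\mid x)$ form a tight family. Since $\chi^2_n\to0$, they depend continuously on $x$ in total variation. Thus the Markov chain on $\X_-$ that moves from $x$ to $bx$ with probability $g(b\mid x)$ is Feller, and the Ces\`aro averages of its laws are tight. The Krylov--Bogolyubov argument gives an invariant law, whose two-sided extension is a $g$-measure.

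For the second statement, the one-letter marginals of the $\mu_j$ are tight, so $(\mu_j)$ is tight. For every bounded continuous function $h$ of the past, the identity $\int h\,\mathbf 1\{\eta_1=b\}\,d\mu_j=\int h\,g_j(b\mid\cdot)\,d\mu_j$ passes to weak limits.
\end{proof}

The next lemma says that, with probability $p$, a block of length $n$ retains at most $\log M$ nats of information about the past.

\begin{lemma}\label{le:list}
Let $A$ be finite and $\phi$ continuous and normalized. Let $n\ge1$ and put
\[
V=\sum_{k<n}r_k^2,\qquad p=\tfrac14e^{-V/18-\sqrt V},\qquad M=2e^{V/72+\sqrt V}.
\]
There are probability measures $q$ and $Q^x$, $x\in\X_-$, on $A^n$ such that, for every $x$,
\[
2p\,Q^x\le P^x_n\qquad\text{and}\qquad Q^x\le Mq .
\]
\end{lemma}

\begin{proof}
Let $w$ be a word of length $k<n$. Let $c(b)$ be the midpoint between the supremum and the infimum of $\phi(bwy)$ over all pasts $y$. Put $e(b)=\phi(bwx)-c(b)$, so that $|e|\le r_k/2$. For $\lambda\in[0,1]$ let
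\[
g_\lambda(b)=\exp\big(c(b)+\lambda e(b)-\Gamma(\lambda)\big),
\]
where $\Gamma(\lambda)$ is the normalizing constant. Then $g_1=g(\cdot\mid wx)$, while $g_0$ depends on $w$ but not on $x$. Since $\Gamma''(\lambda)$ is the variance of $e$ under $g_\lambda$, it is at most $r_k^2/4$. Therefore
\[
\KL(g_\lambda\|g_{\lambda'})\le(\lambda-\lambda')^2\,\frac{r_k^2}{8},
\qquad
\operatorname{Var}_{g_\lambda}\Big(\log\frac{g_\lambda}{g_{\lambda'}}\Big)\le(\lambda-\lambda')^2\,\frac{r_k^2}{4}.
\]
Let $q$ and $\tilde Q$ be the laws on $A^n$ whose successive conditional distributions are $g_0$ and $g_{1/3}$, respectively. As in Lemma~\ref{le:overlap}, Chebyshev's inequality shows that each of the bounds
\[
\tilde Q\le e^{V/18+\sqrt V}P^x_n,\qquad \tilde Q\le e^{V/72+\sqrt V}q
\]
fails on a set of $\tilde Q$-probability at most $1/9$. Let $Q^x$ be $\tilde Q$ conditioned on the set where both hold. On this set $Q^x\le2\tilde Q$, and the claim follows.
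\end{proof}

Let $G$ be a Markov kernel on a finite set $S$. For a measure $\pi$ on $S$, write $\pi\otimes G$ for the measure $\pi(w)G(w,w')$ on $S\times S$. We call a probability measure $\pi$ \emph{$(\delta,\zeta)$-stationary} if there is a probability measure $F$ on $S\times S$, with both marginals equal to $\pi$, such that
\[
|F(B)-(\pi\otimes G)(B)|\le\delta\,(\pi\otimes G)(B)+\zeta\qquad\text{for all }B\subset S\times S .
\]
In the following bound the size of $S$ plays no role, and the overlap $\gamma$ enters only through its logarithm.

\begin{lemma}\label{le:memory}
Suppose that $G(w,\cdot)\le Mq$ for some probability measure $q$, and that $\ov(G(w,\cdot),G(w',\cdot))\ge\gamma>0$, for all $w,w'\in S$. Let $\pi,\pi'$ be $(\delta,\zeta)$-stationary with $\delta>0$, and let $t=\dtv(\pi,\pi')>0$. If $\zeta\le\delta\gamma t/4$, then
\[
t\le 2304\,M\delta\,\log_2\frac{16}{\gamma t}.
\]
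\end{lemma}

\begin{proof}
Let $\rho=\pi+\pi'$, $J=\rho\otimes G$ and $f=\pi/\rho$, with $f=1/2$ where $\rho=0$. For $s\in(0,1)$ put $B_s=\{f>s\}$. Consider the transitions that cross the level $s$, and their mass:
\[
C_s=(B_s\times B_s^c)\cup(B_s^c\times B_s),\qquad \Phi(s)=J(C_s).
\]

We first bound $\Phi$ on the interval $I=[\frac12-\frac t8,\frac12+\frac t8]$. We have
\[
t=\sum\rho\,(2f-1)_+=\sum\rho\,(1-2f)_+,\qquad\rho(S)=2 .
\]
It follows that $\rho(B_s)\ge t/2$ and $\rho(B_s^c)\ge t/2$ for $s\in I$. For $w\in B_s$ and $w'\notin B_s$, the overlap condition gives $G(w,B_s^c)+G(w',B_s)\ge\gamma$. Hence
\begin{equation}\label{eq:flux}
\gamma t/2\le\Phi(s)\le2\qquad(s\in I).
\end{equation}

Next we show that crossings start close to the level they cross. A measure with equal marginals gives the same mass to $B_s\times B_s^c$ and to $B_s^c\times B_s$. So the masses of these two sets under $\pi\otimes G$ differ by at most $\delta(\pi\otimes G)(C_s)+2\zeta$, and likewise for $\pi'$. Since $(1-s)\pi-s\pi'=(f-s)\rho$, we obtain, for $s\in I$,
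\[
\int_{C_s}|f(w)-s|\,J(dw,dw')\le\delta\Phi(s)+2\zeta\le2\delta\Phi(s).
\]
Put $h=32\delta$. By Markov's inequality,
\begin{equation}\label{eq:short}
J\big(C_s\cap\{|f(w)-s|>h\}\big)\le\Phi(s)/16\qquad(s\in I).
\end{equation}
In particular, the layer $L_s=\{|f-s|\le h\}$ satisfies $\rho(L_s)\ge\Phi(s)/2>0$.

Call $s$ \emph{regular} if both points $s\pm3h$ lie in $I$ and satisfy $\Phi(s\pm3h)\le2\Phi(s)$. Put $U_s=\{s-3h<f\le s+3h\}$. A transition from $L_s$ to $U_s^c$ crosses one of the levels $s\pm3h$, and it starts at distance at least $2h$ from that level. If $s$ is regular, \eqref{eq:short} gives
\[
J(L_s\times U_s^c)\le\Phi(s)/4\le\rho(L_s)/2 .
\]
Therefore $\rho(L_s)/2\le J(L_s\times U_s)\le\rho(L_s)Mq(U_s)$, that is,
\begin{equation}\label{eq:mass}
q(U_s)\ge\frac1{2M}\qquad\text{for regular }s .
\end{equation}

Finally, let $\ell=\lceil\log_2(4/(\gamma t))\rceil$. Every open subinterval of $I$ of length $6h(\ell+1)$ contains $(s-3h,s+3h]$ for some regular $s$. Indeed, start at its center and, as long as the current point is not regular, move by $\pm3h$ to a point where $\Phi$ more than doubles. By \eqref{eq:flux}, fewer than $\ell$ moves are possible. By \eqref{eq:mass}, $I$ contains at most $2M$ disjoint subintervals of this length. Since $M\ge1$,
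\[
\frac t4\le(2M+1)\,6h(\ell+1)\le576\,M\delta(\ell+1),
\]
and $\ell+1\le\log_2(16/(\gamma t))$.
\end{proof}

\section{Proof of Theorem~\ref{th:unique}}

Write $V_n=\sum_{k<n}\chi^2_k$. There is $\eps\in(0,8)$ such that $V_n\le(8-\eps)\log n$ for infinitely many $n$. Since $(\chi^2_k)$ is non-increasing, it tends to $0$, and Lemma~\ref{le:compact} gives existence.

We first choose the blocks. Take $\theta>0$ and $\beta>0$ with $(\frac18+\theta)(8-\eps)=1-2\beta$. Put $c=\log2+1/(4\theta)$, and fix an integer $K\ge2$ with $c\le\beta\log K$. Let $t_0=0$ and $t_j=K^j$ for $j\ge1$, and set
\[
W_j=V_{t_j}-V_{t_{j-1}},\qquad s_j=\tfrac12e^{-W_j/8-\sqrt{W_j}}\ \ge\ e^{-(1/8+\theta)W_j-c}.
\]
If $V_n\le(8-\eps)\log n$ and $K^J\le n<K^{J+1}$, then
\[
K^Js_1\cdots s_J\ge K^{J-(1-2\beta)(J+1)-\beta J}\ge K^{\beta J-1}.
\]
Hence
\begin{equation}\label{eq:long}
\sup_J K^Js_1\cdots s_J=\infty .
\end{equation}

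Suppose that $\mu$ and $\nu$ are distinct ergodic $g$-measures, and fix $J$. We draw one past from each measure and extend both by successive \emph{trials}. A trial has at most $J$ stages, and stage $j$ adds $t_j-t_{j-1}$ letters to each chain. If stages $1,\dots,j-1$ were successful, the current pasts $x,y$ satisfy $x\sim_{t_{j-1}}y$. By Lemma~\ref{le:overlap}, the laws of the two next blocks then dominate a common measure of mass $s_j$. With probability $s_j$ we declare success and give both chains the same block, drawn from this measure after normalization. Otherwise we draw the two blocks from the normalized remainders. The trial stops at the end of the first unsuccessful stage, or at the end of stage $J$, and a new trial begins.

Given the joint history, each block has the law prescribed by $g$, so the two chains have laws $\mu$ and $\nu$. The durations of the trials are independent copies of a bounded variable $D$, and $\E D\ge K^Js_1\cdots s_J$. In a trial of duration $D$, the chains agree on at least the first $D/K-1$ letters. By the law of large numbers, for every $N$, the times $t$ such that the chains agree on $[t,t+N)$ have lower density at least
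\[
\frac1K-\frac N{\E D}.
\]

On the other hand, the ergodic theorem provides $N$ and $H\subset A^N$, independent of $J$, such that $\mu(H^c)+\nu(H)\le1/(2K)$. Whenever the chains agree on $[t,t+N)$, the first one shows a word of $H^c$ there or the second one shows a word of $H$. By the ergodic theorem again, such times have upper density at most $1/(2K)$. Thus $\E D\le2KN$ for every $J$, which contradicts \eqref{eq:long}. So there is only one ergodic $g$-measure, and hence only one $g$-measure. \qed

\section{Proof of Theorem~\ref{th:sharp}}

We prove a more flexible statement, which we will also need for Corollary~\ref{co:lacunary}.

\begin{prop}\label{pr:example}
Let $(m_k)$ be positive integers whose ratios $R_k=m_{k+1}/m_k$ satisfy
\[
\frac{\log R_k}{\log k}\to\infty\qquad\text{and}\qquad \log R_{k+1}\le R_k\ \text{ for all large }k .
\]
There is a normalized potential on a countable alphabet, with $\chi_0^2<\infty$, that has two $g$-measures with different one-letter marginals and satisfies, as $k\to\infty$,
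\begin{equation}\label{eq:profile}
\chi^2_n\le(8+o(1))\,\frac{\log R_k}{m_k}\qquad\text{for }m_{k-1}\le n<m_k .
\end{equation}
\end{prop}

\subsection{The potential}
Put
\[
E_k=\log\big(k^9R_k\log R_k\big),\qquad \alpha_k=\frac{2k^2E_k}{m_k},\qquad \lambda_k=\frac1{k^3m_{k+1}} .
\]
The assumptions give $E_k\sim\log R_k$ and
\begin{equation}\label{eq:ratio}
\frac{E_{k+1}/m_{k+1}}{E_k/m_k}\longrightarrow0 .
\end{equation}
Let $k_0$ be large, so that in particular $\sum_{k\ge k_0}(\alpha_k+\lambda_k)<1$. The alphabet consists of a letter $0$ and, for each level $k\ge k_0$, of two \emph{votes} $\mathsf v_k^\pm$ and two \emph{resets} $\mathsf z_k^\pm$. The superscript is the \emph{sign} of the letter.

The \emph{opinion} $\sigma_k(x)\in\{-1,1\}$ of level $k$ depends on the $m_k$ most recent letters of $x$. If these letters include a reset of level $k$, then $\sigma_k(x)$ is the sign of the most recent such reset. Otherwise, $\sigma_k(x)=1$ if the signs of the votes of level $k$ among them have a positive sum, and $\sigma_k(x)=-1$ if not. Define
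\begin{align*}
g(\mathsf v_k^\pm\mid x)&=\frac{\alpha_k}2\Big(1\pm\frac{\sigma_k(x)}k\Big),\\
g(\mathsf z_k^\pm\mid x)&=\frac{\lambda_k}2\Big(1\pm\Big(1-\frac2{k^3}\Big)\sigma_{k+1}(x)\Big),
\end{align*}
and give the remaining mass, which does not depend on $x$, to the letter $0$. All these probabilities are positive, so $\phi=\log g$ is a normalized potential. A vote is a weak signal of the opinion of its own level. A reset is a rare but reliable copy of the opinion of the next level.

\subsection{The variations}
Let $x\sim_n y$. Then $\sigma_k(x)=\sigma_k(y)$ whenever $m_k\le n$. If $\sigma_k(x)\ne\sigma_k(y)$, the votes of level $k$ contribute
\[
\frac{4\alpha_kk^{-2}}{1-k^{-2}}=\frac{8E_k}{(1-k^{-2})\,m_k}
\]
to $D_{\chi^2}(g(\cdot\mid x)\|g(\cdot\mid y))$. The resets of level $k-1$ contribute at most $(k-1)^3\lambda_{k-1}=1/m_k$. No other letter depends on $\sigma_k$. Therefore
\[
\chi^2_n\le\sum_{k\ge k_0:\ m_k>n}\frac1{m_k}\Big(\frac{8E_k}{1-k^{-2}}+1\Big).
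\]
Together with \eqref{eq:ratio}, this gives $\chi_0^2<\infty$, $\chi^2_n\to0$ and \eqref{eq:profile}.

\subsection{Two phases}
Fix $s\in\{-1,1\}$ and $K\ge k_0$. Let $g^{K,s}$ be the kernel obtained by replacing $\sigma_k$ with the constant $s$ for all $k>K$. By Lemma~\ref{le:compact} it has a stationary measure $\mu^{K,s}$, under which we now work. Write $\sigma_k(t)$ for the opinion of level $k$ computed from the letters before time $t$, so that $\sigma_{K+1}\equiv s$.

The \emph{type} of $\eta_t$ is the letter with its sign removed. If $\eta_t$ is a vote of level $k$, let $\xi_t$ be its sign times $\sigma_k(t)$. If it is a reset of level $k$, let $\xi_t$ be its sign times $\sigma_{k+1}(t)$. If $\eta_t=0$, let $\xi_t=1$. The conditional law of the pair $(\text{type of }\eta_t,\ \xi_t)$ given the past does not depend on the past. These pairs are therefore independent and identically distributed. A vote of level $k$ has $\xi_t=1$ with probability $(1+1/k)/2$, and a reset of level $k$ has $\xi_t=-1$ with probability $k^{-3}$.

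Let $Y^k_t=\xi_t$ if $\eta_t$ is a vote of level $k$, and $Y^k_t=0$ otherwise. Put
\[
N_k(t)=\sum_{u=t-m_k}^{t-1}Y^k_u,\qquad T_k=(k-1)^4m_k .
\]
Let $\mathcal G_k$ be the event that the following three statements hold.
\begin{enumerate}
\item[(a)] There is a reset of level $k$ at some time in $(-T_{k+1},-T_k]$.
\item[(b)] Every reset of level $k$ at a time $t\in(-T_{k+1},0]$ has $\xi_t=1$.
\item[(c)] $N_k(t)>0$ for every $t\in(-T_{k+1},0]$.
\end{enumerate}

We have $\lambda_kT_{k+1}=k$, and $T_k\le T_{k+1}/2$ if $k_0$ is large. So (a) fails with probability at most $e^{-k/2}$, and (b) fails with probability at most $k^{-2}$. For (c), choose $\vartheta$ with $e^{2\vartheta}=(k+1)/(k-1)$. Then
\[
\E\,e^{-\vartheta Y^k_t}=1-\alpha_k+\alpha_k\sqrt{1-k^{-2}}\le e^{-\alpha_k/(2k^2)}=e^{-E_k/m_k},
\]
so $N_k(t)\le0$ has probability at most $e^{-E_k}$ for each $t$. Suppose now that $N_k(t)>0\ge N_k(t+1)$. Then $Y^k_t\ne0$ or $Y^k_{t-m_k}\ne0$, and the $m_k-1$ variables in between have sum at most $1$. These two events are independent. The first has probability at most $2\alpha_k$. By the same exponential bound, the second has probability at most $2e^{-E_k}$ if $k_0$ is large. Hence (c) fails with probability at most
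\[
e^{-E_k}(1+4\alpha_kT_{k+1})=\frac{1+8k^6E_kR_k}{k^9R_k\log R_k}=O(k^{-3}).
\]
None of these bounds depends on $K$ or $s$. We fix $k_0$ so large that
\begin{equation}\label{eq:good}
\sum_{k=k_0}^K\mu^{K,s}(\mathcal G_k^c)\le\frac14\qquad\text{for all $K$ and $s$.}
\end{equation}

We claim that on $\mathcal G_k$, with $k_0\le k\le K$, if $\sigma_{k+1}=s$ throughout $(-T_{k+1},0]$, then $\sigma_k=s$ throughout $(-T_k,0]$. Let $\tau$ be the time of a reset given by (a). By (b), all resets of level $k$ in $[\tau,0]$ have sign $s$. We show that $\sigma_k(t)=s$ for $\tau<t\le0$, by induction on $t$. If the window $[t-m_k,t-1]$ contains a reset of level $k$, the most recent one occurs at time $\tau$ or later, so $\sigma_k(t)=s$. If it does not, the window lies after $\tau$, and all its votes of level $k$ were cast while the opinion was $s$. Their signs then add up to $sN_k(t)$, and (c) gives $\sigma_k(t)=s$. This proves the claim.

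Apply the claim for $k=K,K-1,\dots,k_0$. By \eqref{eq:good}, $\mu^{K,s}[\sigma_{k_0}(0)=s]\ge3/4$. As $K\to\infty$, the kernels $g^{K,s}$ converge to $g$ uniformly in total variation. By Lemma~\ref{le:compact}, a subsequence of $(\mu^{K,s})_K$ converges to a $g$-measure $\mu^s$. Since $\sigma_{k_0}$ depends on finitely many letters, $\mu^s[\sigma_{k_0}(0)=s]\ge3/4$. The letter $\mathsf v_{k_0}^+$ therefore has probability greater than $\alpha_{k_0}/2$ under $\mu^{1}$, and smaller than $\alpha_{k_0}/2$ under $\mu^{-1}$. This proves Proposition~\ref{pr:example}. \qed

\subsection{Choice of the scales}
Take $m_1=1$ and $R_k=\lceil k^{\log k}\rceil$. Then $\log R_k\sim(\log k)^2$ and $\log m_k\sim k(\log k)^2$, so Proposition~\ref{pr:example} applies. For $m_{k-1}\le n<m_k$ we have $\log k\sim\log\log n$, and \eqref{eq:profile} gives $\chi^2_n=O((\log\log n)^2/n)$. For the same $n$ it also gives
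\[
\sum_{i<n}\chi^2_i\le(8+o(1))\sum_{j\le k}\log R_j=(8+o(1))\log m_{k+1}=(8+o(1))\log n .
\]
The matching lower bound follows from Theorem~\ref{th:unique}, because there are two $g$-measures. \qed

\section{Proof of Theorem~\ref{th:list}}

Existence follows from \eqref{eq:compare} and Lemma~\ref{le:compact}. Let $\mu$ and $\mu'$ be $g$-measures. For given $n$, write $r=r_n$ and $\Lambda=\log(1/r)$, and let $V,p,M,q,Q^x$ be as in Lemma~\ref{le:list}. By \eqref{eq:hyplist}, there is $\eps>0$ such that
\begin{equation}\label{eq:along}
\frac V{12}+\log n\le(2-2\eps)\Lambda
\end{equation}
for infinitely many $n$. All limits below are taken along these $n$, which we assume large. Note that $\Lambda\to\infty$ and $V\le24\Lambda$.

\subsection{A reference chain}
Let $S=A^n$ and fix a past $x^*$. For $w\in S$ put
\[
P(w,\cdot)=P^{wx^*}_n,\qquad Q(w,\cdot)=Q^{wx^*}.
\]
Cut the sequence of letters into blocks $W_i=(\eta_{(i-1)n+1},\dots,\eta_{in})$. Given the blocks, \emph{mark} each index $i$ independently, with probability
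\[
\frac{p\,Q(W_{i-1},W_i)}{P(W_{i-1},W_i)}\le\frac12 .
\]
Let $\tau$ be the first marked index $i\ge1$. We call $(W_1,\dots,W_\tau)$ the \emph{excursion}.

Denote by $\mathbf P_w$ the law of the marked blocks when $(W_i)_{i\ge0}$ is the Markov chain with kernel $P$ started at $w$. Under $\mathbf P_w$, the variable $\tau$ is geometric with parameter $p$, and $W_\tau$ has law $G(w,\cdot)$, where
\[
G=\sum_{j\ge0}(P-pQ)^j\,pQ .
\]
Each row of $G$ is a mixture of rows of $Q$, so $G(w,\cdot)\le Mq$. Also $G=pQ+(P-pQ)G\ge\frac12PG$. By \eqref{eq:compare}, $\sum_{k<n}\chi^2_k=O(V)$. Lemma~\ref{le:overlap} then shows that any two rows of $P$, and hence any two rows of $G$, have overlap at least some $\gamma=e^{-O(\Lambda)}$.

\subsection{Comparison with the true chain}
Put
\[
T=\lceil\Lambda^2/p\rceil,\qquad\delta=\frac1{M\Lambda^2}.
\]
By the definitions of $p$ and $M$, and by \eqref{eq:along},
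\begin{equation}\label{eq:small}
\frac{nTr^2}{\delta^2}\le32\,\Lambda^6\exp\Big(\log n+\frac V{12}+3\sqrt V-2\Lambda\Big)\le e^{-\eps\Lambda}.
\end{equation}

Let $x$ be any past and let $w$ be its most recent block. Denote by $\mathbf P^x$ the law of the marked blocks under $\mu^x$. Let $Z$ be the logarithm of the density of $\mathbf P^x$ with respect to $\mathbf P_w$ on the first $T$ marked blocks. The marking rule is the same under both laws, so $Z$ is a sum of $nT$ terms, one for each letter. Each term compares two pasts that share at least $n$ letters, so it lies in $[-r,r]$. By Hoeffding's lemma, its conditional mean under either law is at most $r^2/2$ in absolute value. By \eqref{eq:small} and the Azuma--Hoeffding inequality, under either law the event $\{|Z|>\delta/2\}$ has probability at most
\[
2\exp\Big(-\frac{\delta^2}{32\,nTr^2}\Big)\le e^{-\Lambda^2}.
\]
Thus every event $B$ determined by the first $T$ marked blocks satisfies
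\begin{equation}\label{eq:close}
|\mathbf P^x(B)-\mathbf P_w(B)|\le\delta\,\mathbf P_w(B)+2e^{-\Lambda^2}.
\end{equation}

We draw two consequences. First, $\mathbf P_w[\tau>T]\le e^{-\Lambda^2}$, so $\mathbf P^x[\tau>T]\le4e^{-\Lambda^2}$. Hence, for every event $B$ determined by the excursion,
\begin{equation}\label{eq:excursion}
|\mathbf P^x(B)-\mathbf P_w(B)|\le\delta\,\mathbf P_w(B)+\zeta,\qquad\zeta=6e^{-\Lambda^2}.
\end{equation}
Second, \eqref{eq:close} gives $\mathbf P^x[\tau>\lceil1/p\rceil]\le1/2$ for every $x$. By iteration, $\tau$ is finite and the second moment of $p\tau$ under $\mathbf P^x$ is bounded by an absolute constant. The same is true under $\mathbf P_w$.

\subsection{Conclusion}
Under $\mu$, the marked blocks form a stationary sequence with infinitely many marks. Let $\hat\mu$ be its law conditioned on the index $0$ being marked, and let $F$ be the law of $(W_0,W_\tau)$ under $\hat\mu$. The measure $\hat\mu$ is invariant under the shift to the next mark, so the two marginals of $F$ are equal to some $\pi$. Under $\hat\mu$, given the past $x$, the future has law $\mathbf P^x$. Integrating \eqref{eq:excursion} shows that $\pi$ is $(\delta,\zeta)$-stationary for $G$. Define $\hat\mu'$ and $\pi'$ from $\mu'$ in the same way.

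We claim that $t=\dtv(\pi,\pi')$ tends to $0$. Otherwise $t$ is bounded below along a subsequence. Since $\delta\gamma\ge e^{-O(\Lambda)}$, the condition $\zeta\le\delta\gamma t/4$ holds eventually along it. Lemma~\ref{le:memory} then gives
\[
t\le\frac{2304}{\Lambda^2}\log_2\frac{16}{\gamma t}=O(1/\Lambda),
\]
a contradiction.

By \eqref{eq:excursion}, the laws of the excursion under $\hat\mu$ and $\hat\mu'$ are at total variation distance at most $t+2\delta+2\zeta$, which tends to $0$. Let $\psi$ be the indicator that a block begins with a given word. By Kac's formula,
\[
\mu(\psi(W_1))=\frac{\E_{\hat\mu}\big[p\sum_{i=1}^\tau\psi(W_i)\big]}{\E_{\hat\mu}[p\tau]},
\]
and similarly for $\mu'$. The variables inside the expectations have bounded second moments. So the two numerators differ by $o(1)$, and by \eqref{eq:excursion} both denominators tend to the reference value $1$. The left-hand side is the probability of the given word and does not depend on $n$. Hence $\mu$ and $\mu'$ give the same probability to every word. \qed

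\section{Proofs of Corollaries~\ref{co:finite} and~\ref{co:lacunary}}

\subsection{Proof of Corollary~\ref{co:finite}}
Since $A$ is finite and $\phi$ is continuous, $r_0<\infty$ and $r_k\to0$. By \eqref{eq:compare}, $\chi_0^2<\infty$ and $\chi^2_k\le(1+o(1))r_k^2$. Now apply Theorem~\ref{th:unique}. \qed

\subsection{Proof of Corollary~\ref{co:lacunary}}
Since $\log m_{k+1}=(k+1)\log m_k$, we have $\sum_{n<m_k}v_n\sim\log m_{k+1}$. For $N_k=\lfloor m_{k+1}/\log m_{k+2}\rfloor$ it follows that
\[
\sum_{n<N_k}v_n\sim\log m_{k+1}\sim\log N_k .
\]
Theorem~\ref{th:unique} therefore gives (i) for $C<8$. The sequence $m_k=2^{k!}$ satisfies the assumptions of Proposition~\ref{pr:example}, and $\log R_k\le\log m_{k+1}$. This gives (i) for $C>8$.

For (ii), note that $r_n\to0$, so $\phi$ is continuous, and that we may assume $r_n>0$ for all $n$. Take $n=m_k$. Then
\[
\sum_{i<n}r_i^2+12\log n\le(C+o(1))\log m_{k+1},
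\qquad
\log\frac1{r_n}\ge\Big(\frac12-o(1)\Big)\log m_{k+1}.
\]
The lower limit in \eqref{eq:hyplist} is thus at most $2C<24$, and Theorem~\ref{th:list} applies. \qed

\section{Application: Poisson autoregression at the critical rate}

We return to the count model of \cite{GT}. Let $A=\{0,1,2,\dots\}$, and let $g(\cdot\mid x)$ be the Poisson law with mean
\[
\lambda(x)=\exp\Big(\sum_{i\ge1}\beta_i\min(x_{1-i},\gamma_i)\Big),
\]
where $\gamma_i\ge0$ and $\sum_i|\beta_i|\gamma_i<\infty$. The results of \cite{GT} cover $|\beta_i|\gamma_i=O(i^{-a})$ for $a>3/2$. Theorem~\ref{th:unique} reaches the exponent $3/2$ itself.

\begin{prop}
Let $\bar\lambda=\sup_x\lambda(x)$. If $|\beta_i|\gamma_i\le b\,i^{-3/2}$ for all large $i$, and $b^2\bar\lambda<2$, then the model has exactly one stationary law.
\end{prop}

\begin{proof}
The $\chi^2$-divergence of the Poisson law with mean $\lambda$ from the one with mean $\lambda'$ is $\exp((\lambda-\lambda')^2/\lambda')-1$. Since $\lambda(x)$ is bounded away from $0$ and $\infty$, we have $\chi^2_0<\infty$. If $x\sim_k y$, then
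\[
\Big|\log\frac{\lambda(x)}{\lambda(y)}\Big|\le\sum_{i>k}|\beta_i|\gamma_i\le\frac{2b+o(1)}{\sqrt k}.
\]
Hence $\chi^2_k\le(4b^2\bar\lambda+o(1))/k$, and \eqref{eq:hyp} holds.
\end{proof}

\end{document}
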